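\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{float,algorithm,algpseudocode}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lhat}{\widehat L_n}
\newcommand{\Cs}{\mathcal C^\star}
\newcommand{\Res}{\mathcal E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Unif}{Unif}

\title{Certified Computation of Gaussian Location Mixture NPMLEs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta and Mukherjee recently showed that, in every dimension $d$, one can
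compute an absolutely continuous mixing measure whose Gaussian mixture
log-likelihood is within $\eps$ of the maximum. Their algorithm takes
$O(n\eps^{-1}\log^{d+2}(1/\eps))$ operations for almost every dataset of
size $n>2(d+1)(m+1)^2$, where $m$ is the number of atoms of the maximizer.
We give a short, self-contained proof of this theorem by discretizing the
same Fisher--Rao flow differently. We take explicit steps of length one on
a grid, delete the grid points that fail an approximate optimality test,
and halve the mesh. The cost drops to $O(n\eps^{-1})$. The underlying
genericity theorem is proved by a dimension count, which needs only
$n>2(d+1)(m+1)-4$.
\end{abstract}

\section{Introduction}
\subsection{Background and Overview}

Let $\phi$ be the standard Gaussian density on $\R^d$. Given data
$X_1,\dots,X_n\in\R^d$, write $\phi_i(\theta)=\phi(X_i-\theta)$. A mixing
measure $\mu\in\mathcal P(\R^d)$ has mixture density, log-likelihood and
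score
\[
f_\mu=\phi*\mu,\qquad
L_n(f_\mu)=\frac1n\sum_{i=1}^n\log f_\mu(X_i),\qquad
\Psi_\mu(\theta)=\frac1n\sum_{i=1}^n\frac{\phi_i(\theta)}{f_\mu(X_i)}.
\]
A nonparametric maximum likelihood estimator (NPMLE) is a measure
$\widehat\mu$ of largest log-likelihood \cite{KW,Lindsay}. We denote that
largest value by $\Lhat$.

In practice the NPMLE is usually computed on a fixed grid \cite{KM,SGS},
whose size must grow as the accuracy improves. For $d=1$, Polyanskiy and
Sellke \cite{PS} gave a certified algorithm that is fast on generic data.
The main theorem of Gupta and Mukherjee \cite{GM}, assembled from their
Theorems 2.12--2.14, covers all dimensions. It provides an algorithm that
always returns a finitely described, absolutely continuous measure with
likelihood gap at most $\eps$. For small $\eps$, its cost is
$O(n\eps^{-1}\log^{d+2}(1/\eps))$, with a constant depending on the data.
This cost bound holds for almost every dataset whose NPMLE has $m$ atoms,
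provided that
\begin{equation}\label{eq:GM}
n>(2m+1)\bigl((d+1)(m+1)-1\bigr).
\end{equation}
We prove the theorem in the following stronger form. As in \cite{GM}, real
arithmetic, comparisons, rounding and elementary functions have unit cost.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, for every dataset and every
$0<\eps\le1$, returns a finite mixture $\mu_{\rm out}$ of uniform
distributions on cubes such that
\[
\Lhat-L_n(f_{\mu_{\rm out}})\le\eps.
\]
For Lebesgue-almost every dataset that has an $m$-atomic NPMLE with
\begin{equation}\label{eq:n}
n>2(d+1)(m+1)-4,
\end{equation}
the algorithm uses at most $Cn/\eps$ operations. The constant $C$ depends
only on $d$, $m$, the radius $R$ in \eqref{eq:A}, and the nondegeneracy
constant $\kappa$ in \eqref{eq:kappa}.
\end{theorem}

Since $2m+1\ge3$, condition \eqref{eq:GM} implies \eqref{eq:n}. Like
\cite{GM}, we start from the Fisher--Rao flow (see also \cite{YWR})
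\begin{equation}\label{eq:flow}
\partial_t\mu_t=(\Psi_{\mu_t}-1)\mu_t.
\end{equation}
In \cite{GM} the flow is discretized implicitly, on continuous densities.
This calls for a modified likelihood, step-size control, an inner
fixed-point iteration, two quadrature schemes, and a certified search for
the peaks of the score. We use the explicit Euler step of length one,
$\mu\mapsto\Psi_\mu\mu$, on a finite grid. This is the EM iteration
\cite{Laird,Cover}, and it needs none of those devices. Our algorithm is
therefore not that of \cite{GM}. We recover its guarantees, and make no
claims about its internal steps.

The argument runs as follows. On a grid $S$ of mesh $h$, about
$h^{-2}\log|S|$ steps give likelihood gap $h^2$. They also determine the
optimal score and its gradient on $S$ up to $O(h)$. At an atom of an NPMLE
the optimal score has value $1$ and gradient $0$, so we may delete the grid
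points where the computed score misses these equations by more than $O(h)$.
If the maxima of the optimal score are nondegenerate, every remaining point
is within $O(h)$ of one of them. The grid thus stays bounded in size while
$h$ is repeatedly halved, and the total cost is a geometric series.

Several ingredients are known. Our estimate for averaged EM iterates is the
commutative case of an argument of Lin, Cheng and Li \cite{LCL}; see also
Zhao \cite{Zhao}. Grid errors for the NPMLE were quantified in \cite{SGS},
and the smoothing inequality \eqref{eq:smooth} appears in \cite{GM}. Safe
deletion of candidate points is used in optimal design \cite{HP} and in
sparse regression \cite{NFGS}. The closest algorithm is that of Flinth,
de Gournay and Weiss \cite{FGW} for total variation minimization, which
refines dyadic cells using the value and gradient of a dual certificate.
They solve each discrete problem exactly and keep all earlier grid points.
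Deleting points is what allows us to bound the total arithmetic by
$O(n/\eps)$.

For genericity we keep the two overdetermined systems of equations
considered in \cite{GM}, which follow \cite{PS}. Those papers exclude them
by van der Corput estimates and Fourier analysis. We use the regular value
theorem and a count of parameters, in the spirit of Sontag's identifiability
theorem \cite{Sontag}.

Beyond textbook analysis, the only facts we quote are the existence of an
NPMLE and its classical optimality conditions.

\subsection{Organization of the Paper}

Section~\ref{sec:results} contains the statements, and the proofs follow
the references.
\begin{enumerate}
\item Section~\ref{sec:flow} gives the continuous-time rate, proved in
Section~\ref{sec:flowproof}. It is included for completeness and is not
needed for Theorem~\ref{thm:main}.
\item Section~\ref{sec:em} treats EM on one grid. The proof is in
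Section~\ref{sec:emproof}.
\item Section~\ref{sec:alg} presents the algorithm, which is analyzed in
Section~\ref{sec:algproof}.
\item Section~\ref{sec:gen} states the genericity theorem, proved in
Section~\ref{sec:genproof}, and deduces Theorem~\ref{thm:main}.
\end{enumerate}

\section{Main results}\label{sec:results}

We recall the classical facts (\cite{Lindsay}, \cite[Lemma 1]{SGS}). An
NPMLE $\widehat\mu$ exists. The fitted values
$f_i^\star=f_{\widehat\mu}(X_i)$, and hence the optimal score
$\Psi^\star=\Psi_{\widehat\mu}$, do not depend on its choice. Moreover,
\[
\Psi^\star\le1\ \text{ on }\R^d,\qquad
\supp\widehat\mu\subset\Cs:=\{\theta:\Psi^\star(\theta)=1\}.
\]
Every $\xi\in\Cs$ thus satisfies $\nabla\Psi^\star(\xi)=0$, which expresses
$\xi$ as a weighted average of the data. Put
\begin{equation}\label{eq:A}
R=1+\max_i\|X_i-X_1\|,\qquad A=\min\{\sqrt n,\ e^{R^2}\}.
\end{equation}
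Writing $B(x,r)$ for a closed ball, we have
\begin{equation}\label{eq:basic}
\Cs\subset B(X_1,R-1),\qquad \phi(0)/f_i^\star\le A^2.
\end{equation}
The second bound follows from $\Psi^\star(X_i)\le1$ and from
$\|X_i-\xi\|\le2R$ for $\xi\in\Cs$.

Jensen's inequality will be used in two forms. For probability measures
$\mu$ and $\pi$,
\begin{equation}\label{eq:jensen}
\int\Psi_\mu\,d\pi=\frac1n\sum_{i=1}^n\frac{f_\pi(X_i)}{f_\mu(X_i)}
\ge\exp\bigl(L_n(f_\pi)-L_n(f_\mu)\bigr).
\end{equation}
For a random vector $U$ with $\E U=0$ and $\|U\|\le\sigma$,
\begin{equation}\label{eq:smooth}
\E\,\phi(x-U)=\phi(x)\,\E\,e^{\langle x,U\rangle-\|U\|^2/2}
\ge e^{-\sigma^2/2}\phi(x).
\end{equation}
In particular, convolving a mixing measure with the law of $U$ lowers its
log-likelihood by at most $\sigma^2/2$.

\subsection{The Continuous-Time Fisher--Rao Flow}\label{sec:flow}

\begin{theorem}[Continuous-time rate]\label{thm:flow}
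Let $r\ge R$ and $\mu_0=\Unif(B(X_1,r))$. Then \eqref{eq:flow} has a unique
global solution in probability measures, and $L_n(f_{\mu_t})$ is
nondecreasing. For all $T>0$ and $0<\sigma\le1$,
\[
\Lhat-L_n(f_{\mu_T})\le\frac{\sigma^2}2+\frac dT\log\frac r\sigma.
\]
\end{theorem}

Taking $\sigma^2=\eps$ shows that time $(2d/\eps)\log(r/\sqrt\eps)$ suffices
for accuracy $\eps$, which implies \cite[Theorem 2.2]{GM}. Taking
$\sigma^2=1/T$ gives the rate $O(\log T/T)$.

\subsection{An Explicit Discretization of the Flow}\label{sec:em}

For $0<h\le1$, let $\Lambda_h=X_1+(h/\sqrt d)\mathbb Z^d$, a lattice whose
cells have diameter $h$. Call a finite set $S\subset\Lambda_h$
\emph{$h$-admissible} if it contains every $\theta\in\Lambda_h$ with
$\dist(\theta,\Cs)\le h$. Such a set contains all corners of every cell
that meets $\Cs$, so $|S|\ge2^d$. Set
\[
T=\lceil2h^{-2}\log|S|\rceil,\qquad \nu_0=\Unif(S),\qquad
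\nu_{t+1}=\Psi_{\nu_t}\nu_t,\qquad
\mathrm{EM}(S,h)=\frac1T\sum_{t=0}^{T-1}\nu_t.
\]
These are probability measures on $S$, because $\int\Psi_\mu\,d\mu=1$.

\begin{proposition}[Accuracy on one grid]\label{prop:em}
If $S$ is $h$-admissible and $\nu=\mathrm{EM}(S,h)$, then
\begin{gather}
\Lhat-L_n(f_\nu)\le h^2,\label{eq:gap}\\
|\Psi_\nu(\theta)-\Psi^\star(\theta)|
+\|\nabla\Psi_\nu(\theta)-\nabla\Psi^\star(\theta)\|\le4Ah
\qquad(\theta\in S).\label{eq:score}
\end{gather}
\end{proposition}

\subsection{Adaptive Refinement and Arithmetic Complexity}\label{sec:alg}

Define the residual
\[
\Res_\mu(\theta)=|\Psi_\mu(\theta)-1|+\|\nabla\Psi_\mu(\theta)\|,
\qquad \Res^\star=\Res_{\widehat\mu}.
\]
The zero set of $\Res^\star$ is exactly $\Cs$.

\begin{algorithm}[H]
\caption{EM with deletion and dyadic refinement}\label{alg}
\begin{algorithmic}[1]
\Require $X_1,\dots,X_n\in\R^d$ and $0<\eps\le1$.
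\State $h\gets1$, \ $S\gets\Lambda_1\cap B(X_1,R)$, \
       $\nu\gets\mathrm{EM}(S,h)$.
\While{$2h^2>\eps$}
\State $S'\gets\{\theta\in S:\Res_\nu(\theta)\le8Ah\}$.
\State $S\gets S'+\{0,\,h/(2\sqrt d)\}^d$.
\State $h\gets h/2$, \ $\nu\gets\mathrm{EM}(S,h)$.
\EndWhile
\State \Return
$\mu_{\rm out}=\nu*\Unif\bigl(\frac h{2\sqrt d}[-1,1]^d\bigr)$.
\end{algorithmic}
\end{algorithm}

The output is a histogram density, described exactly by $h$, the final grid
and the weights of $\nu$. To state the cost, let $K=B(X_1,R+1)$ and
\begin{equation}\label{eq:kappa}
\kappa=\inf_{\theta\in K\setminus\Cs}
\frac{\Res^\star(\theta)}{\dist(\theta,\Cs)}.
\end{equation}
The algorithm does not need to know $\kappa$ or $|\Cs|$.

\begin{theorem}[Accuracy and cost]\label{thm:alg}
Let the data be arbitrary and let $0<\eps\le1$.
\begin{enumerate}
\item[(i)] The output of Algorithm~\ref{alg} satisfies
$\Lhat-L_n(f_{\mu_{\rm out}})\le\eps$.
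\item[(ii)] The algorithm uses
$O_d\bigl(nR^d\eps^{-1-d/2}\log(2R/\eps)\bigr)$ operations.
\item[(iii)] Suppose that $\nabla^2\Psi^\star(\xi)\prec0$ for all
$\xi\in\Cs$. Then $\Cs$ is finite, $\kappa>0$, and every grid has at most
\[
N_\star=\max\Bigl\{(1+2R\sqrt d)^d,\
|\Cs|\,\bigl(2+48A\sqrt d/\kappa\bigr)^d\Bigr\}
\]
points. The algorithm then uses $O(n\eps^{-1}N_\star\log N_\star)$
operations, with an absolute implied constant.
\end{enumerate}
\end{theorem}

Part (ii) also recovers the worst-case complexity of
\cite[Theorem 2.11]{GM}.

\begin{remark}[Size of the output]
The output of \cite{GM} has a description whose length is independent of
$\eps$, even for degenerate data. Carath\'eodory's reduction gives the same
here. While the final $\nu$ has more than $n+1$ atoms, find a linear
dependence among the vectors $(1,\phi_1(\theta),\dots,\phi_n(\theta))$ at
$n+2$ of them, and move the weights along it until one vanishes. This
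preserves $L_n(f_\nu)$, so (i) still holds, now with at most $n+1$ cubes.
The extra cost is $O(n^3|S|)$, which is within the bounds above once
$\eps\le n^{-2}$.
\end{remark}

\subsection{Generic Nondegeneracy of the Optimal Score}\label{sec:gen}

\begin{theorem}[Generic nondegeneracy]\label{thm:gen}
Let $d,m\ge1$ and $n>2(d+1)(m+1)-4$. For all datasets outside a
Lebesgue-null subset of $(\R^d)^n$, every $m$-atomic NPMLE $\widehat\mu$
satisfies
\[
\Cs=\supp\widehat\mu,\qquad
\nabla^2\Psi^\star(\xi)\prec0\quad\text{for all }\xi\in\Cs.
\]
\end{theorem}

Theorem~\ref{thm:main} follows. Its accuracy claim is
Theorem~\ref{thm:alg}(i). For the cost, discard the null sets of
Theorem~\ref{thm:gen} for all $m$ satisfying \eqref{eq:n}, and apply
Theorem~\ref{thm:alg}(iii) with $|\Cs|=m$ and $A\le e^{R^2}$.

\section{Proofs of Results in Section~\ref{sec:flow}}\label{sec:flowproof}

The following proof condenses the argument of \cite{GM}; compare
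\cite{Chizat}.

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
By an integrating factor, \eqref{eq:flow} is equivalent to
\[
\mu_t=\exp\Bigl(\sum_ia_i(t)\phi_i-t\Bigr)\mu_0,\qquad
\dot a_i=\frac1{nf_{\mu_t}(X_i)},\qquad a(0)=0.
\]
This is a smooth ordinary differential equation for $a\in\R^n$, so it has a
unique maximal solution. The total mass $M$ of $\mu_t$ satisfies
$\dot M=1-M$, hence $M\equiv1$. It follows that
$f_{\mu_t}(X_i)\ge\min_{B(X_1,r)}\phi_i>0$. Thus $\dot a$ is bounded and
the solution is global. Also,
\[
\frac d{dt}L_n(f_{\mu_t})=\int\Psi_{\mu_t}(\Psi_{\mu_t}-1)\,d\mu_t
=\int(\Psi_{\mu_t}-1)^2\,d\mu_t\ge0.
\]

Let $\pi=\widehat\mu*\Unif(B(0,\sigma))$. By \eqref{eq:smooth},
$L_n(f_\pi)\ge\Lhat-\sigma^2/2$. By \eqref{eq:basic}, $\pi$ is supported in
$B(X_1,r)$, and $d\pi/d\mu_0\le(r/\sigma)^d$. Monotonicity,
\eqref{eq:jensen} and $x\le e^x-1$ give the first inequality below, and
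Jensen's inequality gives the second:
\begin{align*}
T\bigl(L_n(f_\pi)-L_n(f_{\mu_T})\bigr)
&\le\int_0^T\!\!\int(\Psi_{\mu_t}-1)\,d\pi\,dt
=\int\log\frac{d\mu_T}{d\mu_0}\,d\pi\\
&\le\log\int\frac{d\pi}{d\mu_0}\,d\mu_T\le d\log\frac r\sigma.\qedhere
\end{align*}
\end{proof}

\section{Proofs of Results in Section~\ref{sec:em}}\label{sec:emproof}

We first record two bounds on the kernel. With $s=\|X_i-\theta\|$, we have
$\|\nabla\phi_i\|=s\phi_i$, $\|\nabla^2\phi_i\|_{\rm op}\le(1+s^2)\phi_i$
and $e^{s^2/4}\phi_i=\sqrt{\phi(0)\phi_i}$. The first three terms of the
exponential series show that $1+s\le2e^{s^2/4}$ and
$1+s+s^2\le4e^{s^2/4}$. Hence, by \eqref{eq:basic},
\begin{equation}\label{eq:kernel}
\frac{\phi_i+\|\nabla\phi_i\|}{f_i^\star}
\le2A\sqrt{\frac{\phi_i}{f_i^\star}},\qquad
\frac{\|\nabla\phi_i\|+\|\nabla^2\phi_i\|_{\rm op}}{f_i^\star}
\le4A\sqrt{\frac{\phi_i}{f_i^\star}}.
\end{equation}

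\begin{proof}[Proof of Proposition~\ref{prop:em}]
For fixed $\theta$, the map $\mu\mapsto\log\Psi_\mu(\theta)$ is convex.
Indeed, it is the convex increasing function $y\mapsto\log\sum_ie^{y_i}$
evaluated at the convex functions
$y_i=\log(\phi_i(\theta)/n)-\log f_\mu(X_i)$. For $\theta\in S$ we
therefore get
\begin{equation}\label{eq:onS}
\log\Psi_\nu(\theta)\le\frac1T\sum_{t=0}^{T-1}\log\Psi_{\nu_t}(\theta)
=\frac1T\log\frac{\nu_T(\{\theta\})}{\nu_0(\{\theta\})}
\le\frac{\log|S|}T\le\frac{h^2}2.
\end{equation}

A point $\xi\in\Cs$ is a convex combination of the corners of a cell
containing it, and these corners lie in $S$. So there is a random vector
$U$ with $\E U=0$, $\|U\|\le h$ and $\xi+U\in S$. By \eqref{eq:smooth} and
\eqref{eq:onS},
\[
\Psi_\nu(\xi)\le e^{h^2/2}\,\E\,\Psi_\nu(\xi+U)\le e^{h^2}.
\]
Thus $\int\Psi_\nu\,d\widehat\mu\le e^{h^2}$, and \eqref{eq:jensen} gives
\eqref{eq:gap}.

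Next put $r_i=f_i^\star/f_\nu(X_i)$. Since $\Psi^\star\le1$ and $h\le1$,
\[
\frac1n\sum_i\frac{(r_i-1)^2}{r_i}
=\int\Psi_\nu\,d\widehat\mu+\int\Psi^\star\,d\nu-2
\le e^{h^2}-1\le2h^2.
\]
Now $\Psi_\nu-\Psi^\star=\frac1n\sum_i(r_i-1)\phi_i/f_i^\star$. By
\eqref{eq:kernel} and Cauchy--Schwarz, the left side of \eqref{eq:score} is
at most
\[
\frac{2A}n\sum_i\frac{|r_i-1|}{\sqrt{r_i}}
\sqrt{\frac{\phi_i(\theta)}{f_\nu(X_i)}}
\le2A\sqrt{2h^2\,\Psi_\nu(\theta)}.
\]
On $S$ we have $\Psi_\nu\le e^{1/2}<2$ by \eqref{eq:onS}, and
\eqref{eq:score} follows.
\end{proof}

\section{Proofs of Results in Section~\ref{sec:alg}}\label{sec:algproof}

Write $S_h$ and $S_h'$ for the sets $S$ and $S'$ at mesh $h$. Whenever
$S_h$ is $h$-admissible, \eqref{eq:score} shows that
$\nu=\mathrm{EM}(S_h,h)$ satisfies
\begin{equation}\label{eq:res}
|\Res_\nu-\Res^\star|\le4Ah\quad\text{on }S_h.
\end{equation}

\begin{lemma}[Deletion is safe]\label{lem:safe}
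Every grid $S_h$ is $h$-admissible and contained in $K$.
\end{lemma}

\begin{proof}
By \eqref{eq:kernel} and Cauchy--Schwarz,
$\|\nabla\Psi^\star\|+\|\nabla^2\Psi^\star\|_{\rm op}
\le4A\sqrt{\Psi^\star}\le4A$. So $\Res^\star$ is $4A$-Lipschitz, and
$\Res^\star(\theta)\le4A\dist(\theta,\Cs)$.

The first grid is $1$-admissible by \eqref{eq:basic}. Suppose that $S_h$ is
$h$-admissible, and let $\theta'\in\Lambda_{h/2}$ be within $h/2$ of $\Cs$.
There is a unique $\theta\in\Lambda_h$ with
$\theta'-\theta\in\{0,h/(2\sqrt d)\}^d$. Since $\|\theta'-\theta\|\le h/2$,
we have $\dist(\theta,\Cs)\le h$. Hence $\theta\in S_h$ and
$\Res^\star(\theta)\le4Ah$. By \eqref{eq:res},
$\Res_\nu(\theta)\le8Ah$, so $\theta\in S_h'$ and $\theta'\in S_{h/2}$.

Finally, all refinements together move a point by at most
$\frac12+\frac14+\dots=1$. The grids therefore stay in $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
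(i) The final mesh satisfies $\eps/8<h^2\le\eps/2$. By
Lemma~\ref{lem:safe}, \eqref{eq:gap}, and \eqref{eq:smooth} with
$\sigma=h/2$, the likelihood gap of the output is at most
$h^2+h^2/8\le\eps$.

(ii) On a grid $S$, tabulating the $\phi_i$, testing the residuals and
writing down the grid take $O(dn|S|)$ operations. Each EM step takes
$O(n|S|)$. Since $|S|\ge2^d$, the work at mesh $h$ is
$O(nh^{-2}|S|\log|S|)$. The numbers $h^{-2}$ form a geometric sequence with
sum at most $\frac43\cdot\frac8\eps$.

A ball of radius $t$ lies in a cube containing at most
\begin{equation}\label{eq:count}
(1+2t\sqrt d/h)^d
\end{equation}
points of $\Lambda_h$. In particular, $S_1$ can be listed by scanning at
most $(1+2R\sqrt d)^d$ points. If $N$ bounds this number and all the sizes
$|S_h|$, the total cost is therefore
\begin{equation}\label{eq:cost}
O(n\eps^{-1}N\log N).
\end{equation}
Since $S_h\subset K$, we may always take
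$N=(1+2(R+1)\sqrt{8d/\eps})^d$. This proves (ii).

(iii) Let $\xi\in\Cs$. Since $\nabla\Psi^\star(\xi)=0$ and
$\nabla^2\Psi^\star(\xi)$ is invertible, there is $c_\xi>0$ such that
\[
\Res^\star(\theta)\ge\|\nabla\Psi^\star(\theta)\|\ge c_\xi\|\theta-\xi\|
\]
on an open neighborhood $V_\xi$ of $\xi$. The compact set $\Cs$ thus
consists of isolated points, so it is finite. The quotient in
\eqref{eq:kappa} is at least $c_\xi$ on $V_\xi\setminus\{\xi\}$. It is
continuous and positive on the compact set $K\setminus\bigcup_\xi V_\xi$.
Hence $\kappa>0$.

If $\theta\in S_h'$, then \eqref{eq:res} gives
\[
\kappa\dist(\theta,\Cs)\le\Res^\star(\theta)
\le\Res_\nu(\theta)+4Ah\le12Ah.
\]
By \eqref{eq:count}, $|S_h'|\le|\Cs|(1+24A\sqrt d/\kappa)^d$. Consequently
$|S_{h/2}|=2^d|S_h'|\le N_\star$, and \eqref{eq:cost} holds with
$N=N_\star$.
\end{proof}

\section{Proofs of Results in Section~\ref{sec:gen}}\label{sec:genproof}

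\subsection{An Auxiliary Lemma}

Manifolds below are smooth, second countable and without boundary. We write
$X=(X_1,\dots,X_n)\in\R^{nd}$.

\begin{lemma}[One equation too many]\label{lem:dim}
Let $\Omega$ be a manifold of dimension $p$, and let
$\gamma:\Omega\times\R^d\to\R^{p+1}$ be smooth. Suppose that, for every
$\eta\in\Omega$ and every unit vector $a\in\mathbb S^p$, the function
\[
g_{\eta,a}(x)=\langle a,\gamma(\eta,x)\rangle
\]
is real analytic and nonconstant on $\R^d$. If $n>2p$ and $b\in\R^{p+1}$,
then for almost every $X$ there is no $\eta\in\Omega$ with
\begin{equation}\label{eq:system}
\frac1n\sum_{i=1}^n\gamma(\eta,X_i)=b.
\end{equation}
\end{lemma}

\begin{proof}
We use the following observation twice. Let $P$ be a manifold, and let
$G:P\times\R^{nd}\to\R^q$ be smooth, with $q>\dim P$. By the regular value
theorem, the zeros of $G$ at which $D_XG$ is surjective form a (possibly
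empty) manifold of dimension $\dim P+nd-q<nd$. Its projection to $\R^{nd}$
is therefore a null set.

First take $P=\Omega$ and $G=\frac1n\sum_i\gamma(\eta,X_i)-b$. The
observation disposes of the solutions of \eqref{eq:system} at which $D_XG$
is surjective. At any other solution, some $a\in\mathbb S^p$ is orthogonal
to the range of $D_XG$. This means that
\[
\nabla g_{\eta,a}(X_i)=0\qquad(1\le i\le n).
\]
Since $g_{\eta,a}$ is analytic and nonconstant, it has a nonzero partial
derivative of positive order at $X_i$. Take one of least positive order.
That order is at least two, so removing one differentiation leaves a
multi-index $\alpha_i$ with
\[
\partial^{\alpha_i}g_{\eta,a}(X_i)=0,\qquad
\nabla\partial^{\alpha_i}g_{\eta,a}(X_i)\ne0.
\]
Thus $(\eta,a,X)$ is a zero of the smooth map
\[
G_\alpha:\Omega\times\mathbb S^p\times\R^{nd}\to\R^n,\qquad
G_\alpha(\eta,a,X)=\bigl(\partial^{\alpha_i}g_{\eta,a}(X_i)\bigr)_{i=1}^n.
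\]
The $i$-th component depends on $X$ only through $X_i$, and its gradient in
$X_i$ is nonzero at this point. So $D_XG_\alpha$ is surjective there. As
$n>2p=\dim(\Omega\times\mathbb S^p)$, the observation places $X$ in a null
set that depends only on $\alpha=(\alpha_1,\dots,\alpha_n)$. There are
countably many $\alpha$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}}

\begin{proof}
Consider the probability measures $\mu=\sum_{j=1}^mw_j\delta_{\theta_j}$
with positive weights and distinct, labeled atoms. They form a manifold of
dimension $s=m(d+1)-1$. To each such $\mu$ attach the following $s$
distributions:
\[
\delta_{\theta_j}\quad(1\le j<m),\qquad
\partial_l\delta_{\theta_j}\quad(1\le j\le m,\ 1\le l\le d).
\]
If the conclusion fails for an NPMLE $\mu$, then either $\Cs$ contains a
point $z\notin\supp\mu$, or the negative semidefinite matrix
$\nabla^2\Psi^\star$ has a unit null vector $v$ at some atom. In the second
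case we label that atom $\theta_1$. Accordingly, we enlarge the parameter
and the list in one of two ways.
\begin{enumerate}
\item[(a)] Let $\eta=(\mu,z)$ with $z\notin\supp\mu$. Append $\delta_z$ and
$\partial_l\delta_z$, $1\le l\le d$.
\item[(b)] Let $\eta=(\mu,v)$ with $v\in\mathbb S^{d-1}$. Append
$\partial_l\partial_v\delta_{\theta_1}$, $1\le l\le d$.
\end{enumerate}
The parameter $\eta$ ranges over a manifold of dimension $p=s+d$ in case
(a), and $p=s+d-1$ in case (b). In both cases the list has $p+1$ members
$u_0,\dots,u_p$. Also $n>2p$, because the hypothesis reads $n>2(s+d)$.
Define
\[
\gamma_k(\eta,x)=\frac{(\phi*u_k)(x)}{f_\mu(x)},
\qquad\text{so that}\qquad
\frac1n\sum_{i=1}^n\gamma_k(\eta,X_i)=\langle u_k,\Psi_\mu\rangle.
\]
The map $\gamma=(\gamma_0,\dots,\gamma_p)$ is smooth, and it is analytic in
$x$. Recall that $\Psi^\star=1$ and $\nabla\Psi^\star=0$ on $\Cs$. A failure
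of either kind therefore gives a solution of the corresponding system
\eqref{eq:system}, where $b_k=1$ if $u_k$ is a point mass and $b_k=0$
otherwise.

It remains to check that $\langle a,\gamma(\eta,\cdot)\rangle$ is
nonconstant for $a\ne0$. If it equals a constant $c$, then
$\phi*(\sum_ka_ku_k-c\mu)=0$. The Fourier transform of $\phi$ has no zeros,
so
\[
\sum_ka_ku_k=c\mu.
\]
The distributions $\partial^\alpha\delta_\theta$, for distinct pairs
$(\alpha,\theta)$, are linearly independent. Since $\delta_{\theta_m}$
occurs in $\mu$ but in no $u_k$, we get $c=0$. The coefficients of all
$u_k$ of order zero or one then vanish. In case (b) we are left with
$\partial_y\partial_v\delta_{\theta_1}=0$, where $y\in\R^d$ collects the
remaining coefficients. This says that the polynomial
$\langle y,\cdot\rangle\langle v,\cdot\rangle$ is zero, so $y=0$. Hence
$a=0$ in both cases.

By Lemma~\ref{lem:dim}, each kind of failure occurs only on a null set of
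datasets.
\end{proof}

\end{document}
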